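# A short proof that the usual definitions of Brakke flow agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri proved that five definitions of Brakke flow are equivalent when the Brakke variation is upper-continuous and the forcing term is continuous. We give a simpler proof of the full theorem. The main difficulty is the passage from fixed to time-dependent test functions, where Brakke's original argument has a gap. We settle it with one algebraic identity, obtained by comparing a path of test functions with a chord instead of a tangent.

## 1. The theorem

Let $U\subset\mathbb R^{n+k}$ be open and $I=[t_1,t_2]$ with $t_1<t_2$. Let $(V_t)_{t\in I}$ be general $n$-varifolds in $U$, with weight measures $\mu_t=\|V_t\|$. Let $\mathcal V$ be a class of varifolds and $J\subset I$ a null set such that $V_t\in\mathcal V$ for $t\notin J$. Let $u:I\times U\to\mathbb R^{n+k}$ be continuous. We assume neither measurability in $t$ nor mass bounds uniform in $t$.

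We identify an $n$-plane $S$ with the orthogonal projection onto it. A varifold $V$ has *mean curvature $H$* in an open set $\Omega$ if $H$ is locally $\|V\|$-integrable there and, with the standard sign,
$$\int \operatorname{div}_S X\,dV=-\int X\cdot H\,d\|V\|\qquad\text{for all }X\in C^1_c(\Omega,\mathbb R^{n+k}).$$

A *test function* is a nonnegative element of $C^2_c(U)$. A *test path* on $[a,c]\subset I$, with $a<c$, is a $C^1$ map $t\mapsto\phi_t$ into $C_c^2(U)$ whose values are test functions. As in [L, proof of 4.4], this includes that the supports lie in one compact subset of $U$. A dot denotes the time derivative.

Let $\mathscr B(V,\psi,f)\in[-\infty,\infty)$ be defined for varifolds $V$, test functions $\psi$ and continuous vector fields $f$ on $U$. We assume the following.

**(H1)** If $\mathscr B(V,\psi,f)>-\infty$, then $V$ has mean curvature $H$ in $\{\psi>0\}$, with $\int\psi|H|^2\,d\|V\|<\infty$, and
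$$\mathscr B(V,\psi,f)\le\int_{\{\psi>0\}}(S^\perp D\psi-\psi H)\cdot(H+S^\perp f)\,dV(x,S).$$

**(H2)** Let $\Omega=\{\psi>0\}$, let $W_i\in\mathcal V$, and let $W$ be any varifold. Suppose that $\sup_i\|W_i\|(\Omega)<\infty$, that $\|W_i\|(\eta)\to\|W\|(\eta)$ for all $\eta\in C_c(\Omega)$, and that $f_i\to f$ uniformly on $\Omega$. Then
$$\limsup_i\mathscr B(W_i,\psi,f_i)\le\mathscr B(W,\psi,f).$$

**(H3)** Let $V\in\mathcal V$ have locally square-integrable mean curvature in an open set $\Omega\subset U$, and let $K\subset\Omega$ be compact. Then $\psi\mapsto\mathscr B(V,\psi,f)$ is continuous in the $C^2$ norm on the test functions supported in $K$.

Every Brakke variation that is upper-continuous on $\mathcal V$ in the sense of [L, Definition 2.1] satisfies these hypotheses. Part (1) of that definition gives (H1), and part (2a) is (H2). Part (2b), applied with a cutoff supported in $\Omega$ and equal to $1$ near $K$, gives (H3).

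Write $b_t(\psi)=\mathscr B(V_t,\psi,u_t)$. For a test path $\phi$ on $[a,c]$ put
$$m_\phi(t)=\mu_t(\phi_t),\qquad g_\phi(t)=b_t(\phi_t)+\mu_t(\dot\phi_t).$$
Let $\overline Df(s)=\limsup_{t\to s}\frac{f(t)-f(s)}{t-s}$, where $t$ ranges over the domain of $f$. The differential and integral forms of Brakke's inequality are
$$\overline Dm_\phi(s)\le g_\phi(s)\quad\text{for every }s\in[a,c],\tag{D}$$
$$g_\phi\in L^1([a,c])\quad\text{and}\quad m_\phi(c)-m_\phi(a)\le\int_a^c g_\phi\,dt.\tag{I}$$

**Theorem** (Lahiri [L, Main Result]). *The following are equivalent.*

- **(B1)** (D) *holds for every constant test path on $I$.*
- **(B2)** (D) *holds for every test path on $I$.*
- **(B3)** (I) *holds on every $[a,c]\subset I$ for every test path with $\sup g_\phi<\infty$.*
- **(B4)** (I) *holds on every $[a,c]\subset I$ for every test path.*
- **(B5)** (I) *holds on every $[a,c]\subset I$ for every constant test path.*

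## 2. Previous work and what is new

Brakke's passage to time-dependent test functions [B, 3.5] uses the inequality $\limsup_{t\downarrow s}\mu_t(\dot\phi_s)\le\mu_s(\dot\phi_s)$. This can fail, because $\dot\phi_s$ may be negative and mass may vanish suddenly. Lahiri [L], who credits Schulze for pointing out the error, repaired the argument and obtained the theorem above.

His repair has four stages:

1. A differentiation argument special to Brakke's barrier gives mass bounds [L, 3.3, 3.6].
2. One-sided limits of $\mu_t$ are constructed [L, 4.2].
3. The Riesz theorem represents their difference by a jump measure, whose support is then analysed [L, 4.3].
4. The resulting continuity statement is inserted into a second differentiation argument [L, 4.4, 4.6].

The most recent treatment I know is by Liu and Workman [LW], for unforced integral flows. They repair the proof that Ilmanen's Brakke variation is upper semicontinuous ([I, 7.3], [LW, 3.6]). For the equivalence itself they rely on Lahiri's arguments [LW, 3.10, 4.7], and they also refer to earlier work of Ambrosio and Soner [AS, 4.4]. Upper-continuity is a hypothesis of the theorem, so its verification for particular variations plays no part here or in the comparison below.

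The proof in this paper makes three simplifications.

- **The product rule is proved directly.** Identity (1) below replaces stages 2–4. It uses no continuity of $\mu_t$ and no information about its jumps. It covers endpoints and the value $-\infty$ without separate cases.
- **The barrier needs no differentiation argument of its own.** From the right, the product rule holds before any uniform mass bound is known, and this suffices for stage 1.
- **No jump measure is needed anywhere.** The weak convergence required in (H2) follows by testing with $\chi\pm\varepsilon\eta$.

This route also avoids two steps of [L] that need correction as written. First, [L, 4.3] asserts that $t\mapsto\mu_t(\chi)$ is continuous wherever its two-sided upper derivative exceeds $-\infty$. A static plane that is present for $t\le s$ and absent for $t>s$ is a counterexample. The correct one-sided statement appears in [LW, 3.10.5]. Second, [L, 4.6] uses the inclusion $\{\dot\phi_s\ne0\}\subset\{\phi_s>0\}$, which fails at $s=t_1$ for $\phi_t=(t-t_1)\psi$.

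The remaining ingredients are known. The barrier and the estimates of Lemma 3 go back to Brakke [B, 3.4, 3.6, 3.7], and with forcing to [L, 2.2, 3.5]. Lemma 2 is classical. The freezing and averaging arguments in Section 5 follow [L, 4.8, 4.1]. We prove all of these.

Beyond basic measure theory we quote only **Lebesgue's theorem** [RF, §6.2]: a nonincreasing function $f:[a,c]\to\mathbb R$ has a finite derivative almost everywhere, $f'$ is integrable, and $f(c)-f(a)\le\int_a^c f'$.

## 3. The product rule

For fixed $s$ and $t\neq s$ write
$$Q_t(\psi)=\frac{\mu_t(\psi)-\mu_s(\psi)}{t-s}.$$
Condition (B1) bounds $Q_t(\psi)$ only from above, and only for $\psi\ge0$. It therefore does not apply to $\dot\phi_s$. It does apply, with the right signs, to both terms of a chord $(1-\lambda)\phi_s+\lambda\phi_r$.

**Lemma 1.** *Assume* (B1). *Let $\phi$ be a test path on $[a,c]$ with supports in a compact set $K\subset U$. Let $t\to s$ within $[a,c]$ from one fixed side, and suppose that $M=\limsup\mu_t(K)<\infty$. Then*
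$$\limsup\frac{m_\phi(t)-m_\phi(s)}{t-s}\le g_\phi(s).$$

*Proof.* Put $\sigma_t=(\phi_t-\phi_s)/(t-s)$, so that $\sigma_t\to\dot\phi_s$ uniformly. Fix $r\in[a,c]\setminus\{s\}$ on the chosen side of $s$. For $t$ strictly between $s$ and $r$, let $\lambda=(t-s)/(r-s)\in(0,1)$. Then
$$\frac{m_\phi(t)-m_\phi(s)}{t-s}=(1-\lambda)\,Q_t(\phi_s)+\lambda\,Q_t(\phi_r)+\mu_s(\sigma_r)+\mu_t(\sigma_t-\sigma_r).\tag{1}$$
Indeed, the left side equals $Q_t(\phi_s)+\mu_t(\sigma_t)$, and $\mu_t(\sigma_r)-\mu_s(\sigma_r)=\lambda Q_t(\phi_r-\phi_s)$.

Let $t\to s$, so that $\lambda\downarrow0$. By (B1), the first term has upper limit at most $b_s(\phi_s)$. Also by (B1), $Q_t(\phi_r)$ is eventually bounded above, so the second term has upper limit at most $0$. Hence
$$\limsup\frac{m_\phi(t)-m_\phi(s)}{t-s}\le b_s(\phi_s)+\mu_s(\sigma_r)+M\|\dot\phi_s-\sigma_r\|_\infty .$$
Now let $r\to s$. ∎

## 4. Mass bounds

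Under either (B1) or (B5), mass cannot jump up. That is, for every test function $\psi$,
$$\limsup_{t\downarrow s}\mu_t(\psi)\le\mu_s(\psi)\le\liminf_{t\uparrow s}\mu_t(\psi),\tag{2}$$
where only one inequality applies at an endpoint of $I$. Under (B1) this holds because $Q_t(\psi)$ is bounded above for $t$ near $s$. Under (B5) it holds because $t\mapsto b_t(\psi)$ is integrable.

**Lemma 2.** *Let $f:[a,c]\to\mathbb R$ have upper right derivative at most $0$ on $[a,c)$, and let $f(s)\le\liminf_{t\uparrow s}f(t)$ for $s\in(a,c]$. Then $f$ is nonincreasing. In particular, this holds if $\overline Df\le0$ on $[a,c]$.*

*Proof.* Let $\varepsilon>0$. The set $\{t:f(t)\le f(a)+\varepsilon(t-a)\}$ contains $a$. It contains its supremum by the second hypothesis, and that supremum is $c$ by the first. Letting $\varepsilon\to0$ gives $f(c)\le f(a)$. The same argument applies on every subinterval. ∎

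**Lemma 3.** *Let $K\subset U$ be compact and let $|u|\le\Gamma$ on $I\times K$.*

(a) *For every test function $\psi$ supported in $K$,*
$$b_t(\psi)\le\big(\|D^2\psi\|_\infty+\Gamma^2\|\psi\|_\infty\big)\,\mu_t(K).$$

(b) *Suppose $K=\overline B(x_0,R)$ with $0<R\le1$. Let $a\in[t_1,t_2)$ and put*
$$\Lambda=2n+2\Gamma+\Gamma^2/4,\qquad \rho_t(x)=\big(R^2-|x-x_0|^2-\Lambda(t-a)\big)_+ .$$
*Then the test path $\beta_t=\rho_t^4$ on $[a,t_2]$ satisfies $g_\beta\le0$.*

*Proof.* Fix $t$, and in (b) take $\psi=\beta_t$. We may assume $b_t(\psi)>-\infty$. With $p=D\psi$, the integrand in (H1) is
$$E=p\cdot S^\perp u+S^\perp(p-\psi u)\cdot H-\psi|H|^2 .$$
Both parts use the inequality $w\cdot H-\psi|H|^2\le|w|^2/(4\psi)$ on $\{\psi>0\}$.

(a) Taking $w=S^\perp(p-\psi u)$ gives
$$E\le\frac{|S^\perp(p+\psi u)|^2}{4\psi}\le\frac{|p|^2}{2\psi}+\Gamma^2\psi .$$
It remains to see that $|p|^2\le2\psi\|D^2\psi\|_\infty$ (cf. [I, 6.6]). Extend $\psi$ by zero, and minimise over $y$ in the Taylor bound
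$$0\le\psi(x+y)\le\psi(x)+p(x)\cdot y+\tfrac12\|D^2\psi\|_\infty|y|^2 .$$

(b) Write $S^\perp(p-\psi u)=p+w$, where $w=-Sp-\psi S^\perp u$. The two summands of $w$ are orthogonal, so
$$E\le p\cdot H+\frac{|Sp|^2}{4\psi}+\Gamma|p|+\Gamma^2\psi .$$
On $\{\rho>0\}$ we have $\rho\le1$, $|D\rho|\le2$, $p=4\rho^3D\rho$, and
$$\frac{|Sp|^2}{4\psi}=4\rho^2|SD\rho|^2,\qquad \operatorname{div}_Sp=12\rho^2|SD\rho|^2-8n\rho^3 .$$
Moreover $\int p\cdot H\,d\mu_t=-\int\operatorname{div}_Sp\,dV_t$. To see this, use the fields $X=D[(\rho-\varepsilon)_+^4]$, which have compact support in $\{\rho>0\}$, and let $\varepsilon\downarrow0$. Dominated convergence applies because $|X||H|\le8\sqrt\psi\,|H|$ and $DX$ is uniformly bounded.

Integrating the bound for $E$ and dropping the term $-8\rho^2|SD\rho|^2$, we obtain
$$b_t(\beta_t)\le(8n+8\Gamma+\Gamma^2)\,\mu_t(\rho_t^3)=4\Lambda\,\mu_t(\rho_t^3)=-\mu_t(\dot\beta_t).\qquad ∎$$

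**Lemma 4.** *Each of* (B1), (B3), (B5) *implies that $\sup_{t\in I}\mu_t(K)<\infty$ for every compact $K\subset U$, and that $\sup g_\phi<\infty$ for every test path $\phi$.*

*Proof.* The second assertion follows from the first and Lemma 3(a), so we prove the first.

Under (B5), take a test function $\chi$ with $\chi\ge1$ on $K$. Then $\mu_t(K)\le\mu_{t_1}(\chi)+\int_I|b_r(\chi)|\,dr$ for all $t$.

Now assume (B1) or (B3), and let $\beta$ be as in Lemma 3(b). We claim that $m_\beta$ is nonincreasing. Under (B3) this is immediate from $g_\beta\le0$.

Under (B1), the first inequality in (2), applied to a cutoff function, shows that the mass hypothesis of Lemma 1 always holds from the right. So the upper right derivative of $m_\beta$ is at most $g_\beta\le0$. Since $\beta_t\ge\beta_s$ for $t<s$, the second inequality in (2) gives
$$m_\beta(s)\le\liminf_{t\uparrow s}\mu_t(\beta_s)\le\liminf_{t\uparrow s}m_\beta(t).$$
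Lemma 2 proves the claim.

Put $\tau=R^2/(2\Lambda)$. For $t\in I\cap[a,a+\tau]$ we have $\rho_t\ge R^2/4$ on $B(x_0,R/2)$, and therefore
$$\mu_t\big(B(x_0,R/2)\big)\le(4/R^2)^4\,m_\beta(a)<\infty .$$
As $\tau$ does not depend on $a$, finitely many such time intervals cover $I$. Finitely many such balls cover $K$. ∎

## 5. Proof of the theorem

The following lemma allows us to apply (H2) along the flow.

**Lemma 5.** *Assume* (B1) *or* (B5). *Let $\chi$ be a test function, let $s_i\in I\setminus J$ converge to $s$, and suppose that $\mu_{s_i}(\chi)\to\mu_s(\chi)$. Then*
$$\mu_{s_i}(\eta)\to\mu_s(\eta)\qquad\text{and}\qquad\limsup_i b_{s_i}(\psi)\le b_s(\psi)$$
*for every $\eta\in C_c(\{\chi>0\})$ and every test function $\psi$ with $\{\psi>0\}\subset\{\chi>0\}$.*

*Proof.* We may assume that all $s_i$ lie on one side of $s$. If $\eta\in C^2_c(\{\chi>0\})$, then $\chi+\varepsilon\eta$ and $\chi-\varepsilon\eta$ are test functions for small $\varepsilon>0$. Apply (2) to both and subtract the convergent sequence $\mu_{s_i}(\chi)$. The two resulting inequalities say that $\mu_{s_i}(\eta)\to\mu_s(\eta)$.

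By Lemma 4 and uniform approximation, this extends to all $\eta\in C_c(\{\chi>0\})$. The second assertion now follows from (H2), using Lemma 4 and the continuity of $u$. ∎

The implications (B2)⇒(B1), (B4)⇒(B3) and (B4)⇒(B5) are trivial. Lemma 4 gives (B3)⇒(B4). The next three implications complete the proof.

**(B1)⇒(B2).** By Lemma 4, the mass hypothesis of Lemma 1 holds from both sides. Hence (D) holds for every test path, on $I$ and on every subinterval.

**(B1)⇒(B4).** Let $\phi$ be a test path on $[a,c]$ with supports in a compact set $K\subset U$. By the previous step and Lemma 4,
$$\overline Dm_\phi\le g_\phi\le C$$
for some constant $C$. So $m_\phi(t)-Ct$ is nonincreasing, by Lemma 2. By Lebesgue's theorem, $m_\phi'$ exists almost everywhere, is integrable, and satisfies
$$m_\phi(c)-m_\phi(a)\le\int_a^c m_\phi'\,dt .$$
Since $m_\phi'\le g_\phi\le C$ almost everywhere, (I) follows once we show that $g_\phi$ is measurable.

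Choose a test function $\chi$ that is positive on $K$. Let $G$ be the set of $s\in(a,c)\setminus J$ at which $t\mapsto\mu_t(\chi)$ has a finite derivative. The preceding paragraph, applied to the constant path $\chi$, shows that $G$ has full measure in $[a,c]$. Define
$$F(s,r)=b_s(\phi_r)+\mu_s(\dot\phi_r)\qquad(s\in G,\ r\in[a,c]).$$
For fixed $r$, Lemma 5 shows that $F(\cdot,r)$ is upper semicontinuous on $G$, hence measurable. For fixed $s\in G$, (B1) gives $b_s(\chi)>-\infty$. By (H1), $V_s$ then has locally square-integrable mean curvature in $\{\chi>0\}$, so $F(s,\cdot)$ is continuous by (H3). Therefore
$$g_\phi(s)=F(s,s)=\lim_{j\to\infty}F\Big(s,\;a+\frac{\lfloor j(s-a)\rfloor}{j}\Big)$$
is measurable on $G$.

**(B5)⇒(B1).** Fix a test function $\psi$ and $s\in I$, and let $t\to s$ from one side. The function $\mu_t(\psi)-\int_{t_1}^tb_r(\psi)\,dr$ is nonincreasing, so $\mu_t(\psi)$ has a limit. If this limit differs from $\mu_s(\psi)$, then $Q_t(\psi)\to-\infty$ by (2).

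Otherwise let $L>b_s(\psi)$ be real. By Lemma 5 with $\chi=\psi$, we have $b_r(\psi)\le L$ for all $r\notin J$ close to $s$ on the chosen side. For $t$ close to $s$, (B5) then gives
$$Q_t(\psi)\le\frac1{t-s}\int_s^tb_r(\psi)\,dr\le L .$$
In both cases $\limsup Q_t(\psi)\le b_s(\psi)$. As the side was arbitrary, (B1) holds. ∎
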